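# The Euclidean Distance Degree by Counting Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draisma, Horobeţ, Ottaviani, Sturmfels and Thomas proved that the Euclidean distance degree of a projective variety is the sum of its polar classes, provided its conormal variety avoids the diagonal. We prove this by counting polynomials on the conormal cone in two ways. The same count shows that the hypothesis is necessary, and it yields the corresponding theorem for affine varieties.

## 1. Introduction

Fitting an algebraic model to a data point $u$ by least squares leads to the critical points of $\sum_i (u_i-x_i)^2$ on a variety $X\subset\mathbb C^n$. If we give the residual $u-x$ its own name $y$, the critical equations read

$$x\in X_{\rm reg},\qquad y\perp T_xX,\qquad x+y=u. \tag{1.1}$$

Here $X_{\rm reg}$ is the smooth locus, and orthogonality refers to the bilinear form $\sum_i x_iy_i$. The number of solutions for general $u$ is the *Euclidean distance degree* $\operatorname{EDdegree}(X)$, introduced in [2].

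**Example 1.1.** Let $X$ be the cone $c_1x_1^2+c_2x_2^2+c_3x_3^2=0$, with all $c_i\neq0$. Then (1.1) says that $x_i=u_i/(1+\lambda c_i)$, where

$$\sum_{i=1}^3\frac{c_iu_i^2}{(1+\lambda c_i)^2}=0 .$$

For distinct $c_i$ this is a quartic equation in $\lambda$, and the ED degree is $4$. For $c_1=c_2\ne c_3$ it is quadratic, and the ED degree is $2$. $\diamondsuit$

The central formula of Draisma, Horobeţ, Ottaviani, Sturmfels and Thomas [2, Theorem 5.4] expresses the ED degree of a cone through its polar classes:

$$\operatorname{EDdegree}(X)=\delta_0(X)+\cdots+\delta_{n-2}(X). \tag{1.2}$$

It allows arbitrary singularities, and assumes only that the conormal variety avoids the diagonal.

The proof in [2] builds a correspondence in $\mathbb P^{n-1}\times\mathbb P^{n-1}\times\mathbb C^n$ and realizes it as an intersection with a determinantal variety. It then needs the transversality of that intersection and the cohomology class of a determinantal locus. Aluffi and Harris [1] work with the same intersection. The shortest earlier derivation known to us is Piene's [11]. She computes a Segre class of the Euclidean normal bundle on the Nash modification, using her description of polar classes as Chern classes.

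Our proof needs none of these constructions, because it does not projectivize $x$ and $y$ in (1.1). The equation $x+y=u$ then stays linear. The first two conditions in (1.1) define an $n$-dimensional cone in $\mathbb C^{2n}$, and both sides of (1.2) are the degree of this cone.

The ingredients are classical. That the degree of a bihomogeneous cone is the sum of its bidegrees is due to van der Waerden [14]; see [6] for the algebraic version, and [7] for a recent use with embedded vector bundles. The behavior of degrees under linear projection is treated in [10, Chapters 5–6]. We prove what we need of both. The addition map on the conormal variety is implicit in [2, §5] and is used by Horobeţ and Rodriguez [5]. For toric hypersurfaces, the description of the generic ED degree as the volume of a Cayley polytope, by Helmer and Sturmfels [4], is close in spirit. Our contribution is the observation that the classical facts already give (1.2), under exactly its stated hypothesis.

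Section 2 fixes definitions, and Section 3 proves (1.2). The last two sections are supplements. Section 4 proves the converse, and Section 5 derives the affine theorem [2, Theorem 6.11] by changing the linear map.

## 2. Critical points and polar classes

Fix an irreducible affine cone $X\subset\mathbb C^n$ other than $\{0\}$ and $\mathbb C^n$. The set

$$N^\circ=\{(x,y): x\in X_{\rm reg},\ y\perp T_xX\}$$

is a vector bundle of rank $\operatorname{codim}X$ over $X_{\rm reg}$. Its closure $N\subset\mathbb C^{2n}$ is the *conormal cone*. Thus $N$ is irreducible of dimension $n$, and $N^\circ$ is the open part of $N$ lying over $X_{\rm reg}$. The *dual variety* $Y$ is the closure of the image of $N$ in the second factor.

The cone $N$ is stable under scaling $x$ and $y$ independently, and neither $x$ nor $y$ vanishes identically on it. Its coordinate ring is therefore a bigraded domain $R=\bigoplus R_{a,b}$. This ring defines the $(n-2)$-dimensional *conormal variety*

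$$\mathcal N=\{([x],[y]) : (x,y)\in N,\ x\ne0,\ y\neq0\}\ \subset\ \mathbb P^{n-1}\times\mathbb P^{n-1}.$$

Cutting $\mathcal N$ with $i$ general hyperplanes in $x$ and $n-2-i$ general hyperplanes in $y$ leaves finitely many simple points. By definition, their number is the *polar class* $\delta_i(X)$.

For a linear map $L:\mathbb C^{2n}\to\mathbb C^n$, let $e(L)$ be the number of points in $N\cap L^{-1}(u)$ for general $u$.

**Lemma 2.1.** *Let $\sigma(x,y)=x+y$. Then $\operatorname{EDdegree}(X)=e(\sigma)$. Moreover, $\mathcal N$ avoids the diagonal if and only if $N\cap\ker\sigma=\{0\}$.*

*Proof.* The solution set of (1.1) is $N^\circ\cap\sigma^{-1}(u)$. Since $\dim(N\setminus N^\circ)<n$, a general $u$ has no preimage in $N\setminus N^\circ$. This gives the first claim. For the second, note that for $x\neq0$ we have $(x,-x)\in N$ exactly when $([x],[x])\in\mathcal N$. $\square$

Besides the Nullstellensatz, we use three textbook facts.

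**(A) General fibers** [3, Proposition 7.16]. A dominant morphism $V\to W$ of irreducible complex varieties of equal dimension has $[\mathbb C(V):\mathbb C(W)]$ points in its general fiber.

**(B) Hilbert polynomials** [13, 12]. When $a$ and $b$ are both large, $\dim R_{a,b}$ equals a polynomial

$$P(a,b)=\sum_{i=0}^{n-2}\delta_i(X)\binom ai\binom b{n-2-i}+(\text{terms of degree}<n-2). \tag{2.1}$$

We recall why the coefficients are the $\delta_i(X)$. A general hyperplane in $x$ contains no associated point of a given subscheme of $\mathbb P^{n-1}\times\mathbb P^{n-1}$. Cutting with it therefore replaces the Hilbert polynomial by its first difference in $a$, and likewise for $y$ and $b$. After $i$ differences in $a$ and $n-2-i$ in $b$, the polynomial $P$ becomes the Hilbert polynomial of $\delta_i(X)$ simple points, which is the constant $\delta_i(X)$. These identities, for all $i$, amount to (2.1).

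**(C) Biduality** [15, Chapter 1]. The cone $Y$ is also different from $\{0\}$ and $\mathbb C^n$, and its conormal cone is obtained from $N$ by swapping $x$ and $y$. We need this only for the statements about $Y$.

## 3. Counting polynomials twice

Here is the full statement of [2, Theorem 5.4].

**Theorem 3.1.** *If $\mathcal N$ is disjoint from the diagonal of $\mathbb P^{n-1}\times\mathbb P^{n-1}$, then*

$$\operatorname{EDdegree}(X)=\sum_{i=0}^{n-2}\delta_i(X)=\sum_{i=0}^{n-2}\delta_i(Y)=\operatorname{EDdegree}(Y).$$

Grade $R$ by total degree, so that $R_k=\bigoplus_{a+b=k}R_{a,b}$. Say that a graded subspace $M\subseteq R$ has *growth* $d$ if

$$\dim M_k=d\cdot\frac{k^{n-1}}{(n-1)!}+O(k^{n-2}).$$

Suppose that $M$ has growth $d$ and contains $gR$ for some nonzero homogeneous $g\in R$. Since $R$ is a domain,

$$\dim M_k\ \le\ \dim R_k\ \le\ \dim M_{k+\deg g}, \tag{3.1}$$

so $R$ also has growth $d$. We apply this to two choices of $M$.

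**Lemma 3.2.** *The ring $R$ has growth $\sum_i\delta_i(X)$.*

*Proof.* Choose $c$ such that $\dim R_{a,b}=P(a,b)$ for $a,b\ge c$, and put $M=\bigoplus_{a,b\ge c}R_{a,b}$. Then $M\supseteq x_p^cy_q^cR$, where $x_p$ and $y_q$ are any coordinates that are nonzero in $R$.

Sorting the $(i+j+1)$-subsets of $\{0,\dots,k\}$ by their $(i+1)$-st element gives

$$\sum_{a+b=k}\binom ai\binom bj=\binom{k+1}{i+j+1}.$$

Shifting $a$ and $b$ by $c$ changes only the lower terms in (2.1). Hence

$$\dim M_{k+2c}=\sum_{a+b=k}P(a+c,b+c)=\Big(\sum_i\delta_i(X)\Big)\binom{k+1}{n-1}+O(k^{n-2}).$$

Now apply (3.1). $\square$

**Lemma 3.3.** *If $L:\mathbb C^{2n}\to\mathbb C^n$ is linear and $N\cap\ker L=\{0\}$, then $R$ has growth $e(L)$.*

*Proof.* Let $\ell_1,\dots,\ell_n\in R_1$ be the coordinates of $L$, and let $A\subseteq R$ be the subalgebra they generate. Their only common zero on $N$ is the origin, so the Nullstellensatz gives $R_k=\sum_i\ell_iR_{k-1}$ for large $k$. By induction on $k$, finitely many homogeneous elements generate $R$ as an $A$-module. As $\dim N=n$, the $\ell_i$ are then algebraically independent. So $L|_N$ is dominant and $A$ has growth $1$.

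The span of the module generators over $\operatorname{Frac}A$ is a finite-dimensional domain over a field, so it is all of $\operatorname{Frac}R$. By (A), its dimension is $e=e(L)$. Select a basis $r_1,\dots,r_e$ from the generators. Then

$$M=Ar_1\oplus\cdots\oplus Ar_e$$

has growth $e$. Expressing the other generators in this basis and clearing denominators, we find a nonzero $g\in A$ with $gR\subseteq M$. Since $M$ is graded, we may replace $g$ by a nonzero homogeneous component. Now apply (3.1). $\square$

*Proof of Theorem 3.1.* By Lemmas 2.1 and 3.3, the growth of $R$ is $\operatorname{EDdegree}(X)$. By Lemma 3.2, it is $\sum_i\delta_i(X)$. By (C), passing from $X$ to $Y$ swaps $x$ and $y$. This reverses the list of polar classes and leaves $e(\sigma)$ unchanged. $\square$

The last step does not use the hypothesis. For any $X$, a general fiber of $\sigma$ on $N$ pairs each critical point $x$ on $X$ with the critical point $u-x$ on $Y$. This is the bijection of [2, Theorem 5.2].

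**Example 3.4.** For the cone in Example 1.1 we have $\mathcal N\cong\mathbb P^1$, and $R_{a,b}$ is the space of binary forms of degree $2a+2b$. Thus $P(a,b)=2a+2b+1$, and both polar classes equal $2$. Also $\dim R_k=(k+1)(2k+1)$, so $R$ has growth $4$. A nonzero point $(x,-x)\in N$ amounts to an eigenvector $x$ of $\operatorname{diag}(c_1,c_2,c_3)$ that lies on $X$. Such a vector exists exactly when two of the $c_i$ coincide. $\diamondsuit$

## 4. Special position

Without any hypothesis, the sum of the polar classes is an upper bound for the ED degree [2, Theorem 6.11]. The difference has been expressed by Segre classes [1] and by vanishing cycles [8, 9]. Counting polynomials gives the bound directly and decides when it is attained.

**Theorem 4.1.** *Every linear map $L:\mathbb C^{2n}\to\mathbb C^n$ satisfies $e(L)\le\sum_i\delta_i(X)$, with equality if and only if $N\cap\ker L=\{0\}$. In particular, (1.2) holds if and only if $\mathcal N$ avoids the diagonal.*

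*Proof.* By Lemmas 3.2 and 3.3, it suffices to take a nonzero point $p\in N\cap\ker L$ and find a graded subring of $R$ whose growth exceeds $e(L)$. If $L|_N$ is not dominant, then $e(L)=0$, and any $n$ algebraically independent coordinates generate such a subring.

Suppose that $L|_N$ is dominant, and define $\ell_i$ and $A$ as before. The finite separable extension $\operatorname{Frac}R/\operatorname{Frac}A$ has finitely many intermediate fields. Each one other than $\operatorname{Frac}R$ meets $R_1$ in a proper subspace. So a general $\ell\in R_1$ generates the extension and satisfies $\ell(p)\ne0$.

The relations among $\ell_1,\dots,\ell_n,\ell$ form a homogeneous prime ideal of height one. Hence

$$A[\ell]\cong\mathbb C[u_1,\dots,u_n,T]/\langle f\rangle$$

for an irreducible form $f$ of some degree $d$. This ring has growth $d$, since its Hilbert polynomial is $\binom{k+n}{n}-\binom{k+n-d}{n}$. By Gauss's lemma and (A), we have $\deg_Tf=e(L)$. Evaluating the relation at $p$ gives $f(0,\dots,0,\ell(p))=0$, so the monomial $T^d$ does not occur in $f$. Therefore $d>e(L)$.

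The final assertion is the case $L=\sigma$, by Lemma 2.1. $\square$

## 5. Affine varieties

Let $V\subsetneq\mathbb C^n$ be any irreducible variety, and let $X\subset\mathbb C^{n+1}$ be the cone over its projective closure $\overline V$. Write the points of the conormal cone $N$ of $X$ as $(x_0,x;\,y_0,y)$. Let $H_\infty=\{x_0=0\}$ be the hyperplane at infinity, and let $Q_\infty\subset H_\infty$ be the quadric $x_1^2+\cdots+x_n^2=0$.

The inequality and the sufficient condition below are obtained in [2, Theorem 6.11] by studying general translates of $V$. Here they follow from a second choice of $L$.

**Theorem 5.1.** *We have $\operatorname{EDdegree}(V)\le\sum_{i=0}^{n-1}\delta_i(\overline V)$, with equality if and only if $N$ contains no nonzero point of the form $(0,x;\,y_0,-x)$. Equality holds, in particular, if $\overline V$ meets $H_\infty$ transversally, at smooth points only, and $\overline V\cap H_\infty$ meets $Q_\infty$ transversally in $H_\infty$.*

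*Proof.* Put $L(x_0,x;\,y_0,y)=(x_0,\,x+y)$. For $t\ne0$ and $x\in V$, the point $(t,tx)$ is smooth on $X$ exactly when $x\in V_{\rm reg}$. Its tangent space is then spanned by $(1,x)$ and $\{0\}\times T_xV$. So $(y_0,ty)$ is a normal vector exactly when $y\perp T_xV$ and $y_0=-t\,(x\cdot y)$.

The points of $N^\circ\cap L^{-1}(t,tu)$ therefore correspond bijectively to the solutions of (1.1) for $V$. A general fiber of $L$ misses $N\setminus N^\circ$, so $e(L)=\operatorname{EDdegree}(V)$. The first assertion is now Theorem 4.1, with $n+1$ in place of $n$.

Assume the transversality conditions, and suppose that $(0,x;\,y_0,-x)\in N$ is nonzero.

If $x\ne0$, then $p=(0,x)$ is a smooth point of $X$, and the tangent space of $X\cap H_\infty$ at $p$ is $T_pX\cap H_\infty$. This space is orthogonal to $(y_0,-x)$, hence to $p$, and it contains $p$. So $p\in Q_\infty$, and $X\cap H_\infty$ is tangent to $Q_\infty$ at $p$. This is a contradiction.

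If $x=0$, then $(1,0)\in Y$. The projective variety $\mathcal N$ maps onto the projectivization of $Y$, so $(p;\,1,0)\in N$ for some $p\ne0$. The two halves of any point of $N$ are orthogonal, because a smooth point of a cone lies in its own tangent space. Hence $p\in H_\infty$. So $p$ is smooth on $X$ and $T_pX\subseteq H_\infty$, again a contradiction. $\square$

**Example 5.2.** For a smooth plane conic the bound is $4$, and each case in the proof accounts for one exception. The circle $x_1^2+x_2^2=1$ has ED degree $2$, and its conormal cone contains $(0,1,i;\,0,-1,-i)$. The parabola has ED degree $3$. It touches the line at infinity, so its conormal cone contains $(0,0,0;\,1,0,0)$. $\diamondsuit$
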